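\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),leftmargin=0.8cm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\osc}{osc}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scV}{\mathcal{V}}

\title[A direct proof of uniqueness]{A direct proof of the uniqueness of optimal symplectic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

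\begin{document}

\begin{abstract}
Let $X\to B$ be a holomorphic submersion of compact K\"ahler manifolds whose fibres carry constant scalar curvature K\"ahler metrics. Dervan and Sektnan singled out certain families of such metrics, called optimal symplectic connections, and proved that they are unique up to automorphisms of the submersion and forms pulled back from $B$.

We give a short proof of their theorem. A local calculation with commuting vector fields shows that the squared fibrewise distance between two optimal symplectic connections is subharmonic on $B$, and the maximum principle then produces the automorphism. The argument needs no adiabatic limit and no energy functional, and the only results it quotes from K\"ahler geometry concern a single fibre.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi: X\to B$ be a holomorphic submersion of compact K\"ahler manifolds, and fix a K\"ahler metric $\omega_B$ on $B$ and a relatively K\"ahler class $\alpha$ on $X$. Suppose that $\alpha$ contains a form whose restriction to every fibre is a constant scalar curvature K\"ahler (cscK) metric. To what extent can such a form be chosen canonically? Two cases are classical:
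\begin{enumerate}
\item if $B$ is a point, any two choices are related by an automorphism, by Berman--Berndtsson \cite{BB};
\item if $X$ is the projectivisation of a vector bundle, the choices come from hermitian metrics on the bundle, and the Hermite--Einstein condition determines one up to automorphisms, by Donaldson \cite{Don85}.
\end{enumerate}
Dervan and Sektnan \cite{DS1} found an equation that makes sense whenever the reduced automorphism groups of the fibres have constant dimension, and that contains both cases. Its solutions are called \emph{optimal symplectic connections}. This note gives a new proof of their uniqueness theorem \cite[Theorem 1.1]{DS2}, in the same generality.

\begin{theorem}\label{thm:main}
Let $\omega_X,\omega_X'\in\alpha$ be optimal symplectic connections. Then
$$\omega_X=g^*\omega_X'+\pi^*(\ddb\phi_B)$$
for some $g\in\Aut_0(\pi)$ and some $\phi_B\in C^\infty(B,\R)$.
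\end{theorem}

\noindent Here $\Aut_0(\pi)$ is the identity component of the group of biholomorphisms $g$ of $X$ with $\pi\circ g=\pi$.

We know of two earlier proofs. Dervan and Sektnan perturb an optimal symplectic connection to twisted extremal metrics in the classes $k[\omega_B]+\alpha$ with $k\gg0$, apply the uniqueness of those metrics, and pass to the limit using techniques of Darvas--Rubinstein. Hallam \cite{Hal} found a much simpler proof, which is the closest to ours. He joins $\omega_X$ to $\omega_X'$ by a geodesic generated by fibrewise holomorphic vector fields, and shows that the log norm functional of \cite{DS2} is convex along it. The convexity rests on the linearisation of the optimal symplectic connection operator, which is in turn extracted from the expansion in $k$ of the linearised scalar curvature of $k\omega_B+\omega_X$.

We keep Hallam's path, and replace the functional, the expansion and the analysis of the linearised operator by a pointwise calculation. On each fibre, $\omega_X'$ is obtained from $\omega_X$ by the gradient flow of a unique real holomorphy potential of integral zero. These potentials form a smooth function $u$ on $X$. Writing $m$ for the dimension of the fibres, the function
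$$\sigma=\int_{X/B}u^2\,\omega_X^m$$
on $B$ is the squared Mabuchi distance between the two fibre metrics. We prove the following, from which Theorem \ref{thm:main} follows in a few lines.

\begin{theorem}\label{thm:subharmonic}
If $\omega_X,\omega_X'\in\alpha$ are optimal symplectic connections, then
$$\Lambda_{\omega_B}\ddb\sigma\geq0.$$
If equality holds at $b\in B$, then $du$ vanishes on the $\omega_X$-horizontal vectors at every point of $\pi^{-1}(b)$.
\end{theorem}

The reason is as follows. The optimal symplectic connection operator is the projection of $2\Delta_{\scV}c-Q$ to the holomorphy potentials, where $c$ is the horizontal part of $\omega_X$ and $Q$ is the squared norm of the Kodaira--Spencer tensor. If we follow Hallam's path and use the flow to identify the fibre metrics, then \emph{$Q$ does not change at all, and $c$ changes only by a holomorphy potential}. At two solutions this potential must vanish, and it is the only term without a sign in the Laplacian of $\sigma$.

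Several ingredients are borrowed. Applying the maximum principle to a distance between two solutions is Donaldson's device for Hermite--Einstein metrics \cite{Don85}. The curvature identity of Lemma \ref{lem:ricci} is due to Schumacher \cite{Sch} for K\"ahler--Einstein fibres and to P\u{a}un in general; see the account of Wan--Wang \cite{WW}. We include its short proof. Our commuting vector fields are dual to the first derivatives of a local K\"ahler potential, functions that play a similar role in the work of Semmes \cite{Sem} and Donaldson \cite{Don02} on the homogeneous Monge--Amp\`ere equation.

Like both earlier proofs, ours uses the uniqueness of cscK metrics on one compact manifold. This cannot be avoided, since it is the case of Theorem \ref{thm:main} in which $B$ is a point. From \cite{DS1,DS2} we take only the definitions.

\vspace{4mm}\noindent{\bf Outline:} Section \ref{sec:prelims} recalls the facts about a single fibre and the equation, and constructs $u$. Section \ref{sec:local} contains the local calculation. Theorems \ref{thm:subharmonic} and \ref{thm:main} are proved in Section \ref{sec:uniqueness}.

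\section{Preliminaries}\label{sec:prelims}

All manifolds, including the fibres of $\pi$, are connected.

\subsection{Constant scalar curvature K\"ahler metrics}

Let $(Y,\omega)$ be a compact K\"ahler manifold. A complex-valued function $h$ is a \emph{holomorphy potential} if the vector field $\nabla^{1,0}h$, defined by $\iota_{\nabla^{1,0}h}\,\omega=i\bar\partial h$, is holomorphic. Let $E_\omega$ be the finite dimensional space of real holomorphy potentials of integral zero.

For $w\in E_\omega$, let $g_t$ be the flow of $\Rea\nabla^{1,0}w$, and put $\Omega(w)=g_1^*\omega$. Cartan's formula gives $\scL_{\Rea\nabla^{1,0}w}\,\omega=\ddb w$. Since $g_t$ is holomorphic, it follows that
\begin{equation}\label{eq:flow}
g_t^*\omega=\omega+\ddb\int_0^tg_\tau^*w\,d\tau.
\end{equation}

\begin{theorem}\label{thm:fibre}\cite{BB,Gau}
Let $\omega$ be a cscK metric. Then
\begin{enumerate}
\item the complex conjugate of a holomorphy potential is a holomorphy potential;
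\item $\Omega$ is a bijection from $E_\omega$ to the set of cscK metrics in $[\omega]$, and its differential is everywhere injective.
\end{enumerate}
\end{theorem}

\noindent Part (i) holds because the Lichnerowicz operator of a cscK metric is real. Part (ii) combines standard results, collected in \cite[Section 2.1]{Hal}. The reduced automorphism group $G$ acts transitively on the cscK metrics in $[\omega]$, by \cite[Theorem 1.3]{BB} and the Matsushima--Lichnerowicz theorem. The stabiliser $K$ of $\omega$ is a maximal compact subgroup, with Lie algebra $\Ima\nabla^{1,0}E_\omega$ and complexification $G$ \cite[Chapter 3]{Gau}. Thus $\Omega$ is the Cartan diffeomorphism $E_\omega\to K\backslash G$ followed by the orbit map, which is an injective immersion.

\subsection{Optimal symplectic connections}

Let $n=\dim B$, and write $X_b=\pi^{-1}(b)$. A closed real $(1,1)$-form $\omega_X$ on $X$ is \emph{relatively K\"ahler}, respectively \emph{relatively cscK}, if each restriction $\omega_b=\omega_X|_{X_b}$ is K\"ahler, respectively cscK. A relatively K\"ahler form determines:
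\begin{enumerate}
\item the horizontal bundle $\scH$, which is the $\omega_X$-orthogonal complement of $\scV=\ker d\pi$, and hence the horizontal part $\chi_{\scH}$ of any form $\chi$;
\item the curvature $\rho$ of the induced hermitian metric on $-K_{X/B}$;
\item the fibrewise gradient $\nabla^{1,0}_{\scV}$, and the non-negative fibrewise Laplacian $\Delta_{\scV}$, equal to $-\Lambda_{\omega_b}\ddb$ on $X_b$.
\end{enumerate}

Now let $\omega_X$ be relatively cscK, and put $E_b=E_{\omega_b}$. It is part of the setting of \cite{DS1,DS2} that $\dim E_b$ is independent of $b$. The spaces $E_b$ are then kernels of constant dimension of a smooth family of elliptic operators, so they form a smooth vector bundle $E\to B$. Its smooth sections are the smooth functions on $X$ whose restriction to each $X_b$ lies in $E_b$.

\begin{definition}\cite{DS1}\label{def:osc}
A relatively cscK metric $\omega_X$ is an \emph{optimal symplectic connection} if, for every $b\in B$, the function
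$$\theta=\Delta_{\scV}\Lambda_{\omega_B}(\omega_X)_{\scH}+\Lambda_{\omega_B}\rho_{\scH}$$
is orthogonal to $E_b$ in $L^2(X_b,\omega_b^m)$.
\end{definition}

\begin{remark}\label{rem:conventions}
In \cite{DS1,DS2} the symplectic curvature $\mu^*F_{\scH}$ appears in place of $(\omega_X)_{\scH}$. The two differ by a form pulled back from $B$, whose contraction is killed by $\Delta_{\scV}$, so the definitions agree. The sign of $\Delta_{\scV}$ is the one for which $\theta$ occurs in the scalar curvature of $k\omega_B+\omega_X$, and is the one used for Fano fibres in \cite[Section 2.2]{DS2}. Rescaling either term of $\theta$ by a positive constant would not affect the proof.
\end{remark}

Adding $\pi^*(\ddb\phi_B)$ to $\omega_X$ changes neither the $\omega_b$, nor $\scH$, nor $\rho$. It therefore leaves $\theta$ unchanged.

\subsection{Relatively cscK metrics}\label{sec:path}

Let $\omega_X,\omega_X'\in\alpha$ be relatively cscK, and write $\omega_X'=\omega_X+\ddb\phi$ by the $\partial\bar\partial$-lemma. We recall the path between them used in \cite{Hal}. By Theorem \ref{thm:fibre}, for each $b$ there is a unique $u_b\in E_b$ with $\Omega(u_b)=\omega_b'$.

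\begin{lemma}\label{lem:smooth}
The section $u: b\mapsto u_b$ of $E$ is smooth.
\end{lemma}

\begin{proof}
By \eqref{eq:flow}, the function $\int_0^1g_t^*u_b\,dt$ differs from $\phi|_{X_b}$ by a constant. The flow fixes the points where $u_b$ is largest and smallest, so $\osc u_b\leq\osc_X\phi$. As $u_b$ has integral zero, $u$ is a bounded section of $E$. The form $\Omega(w)$ depends smoothly on the point $w$ of the total space of $E$, so the graph of $u$ is closed. Hence $u$ is continuous.

Fix $b_0\in B$, and let $N$ be the rank of $E$. Since $d\Omega$ is injective on $E_{b_0}$, we can choose $N$ pairs of tangent vectors to $X_{b_0}$ such that evaluation $\ell$ of two-forms on these pairs makes $\ell\circ\Omega:E_{b_0}\to\R^N$ a local diffeomorphism at $u_{b_0}$. Extend the pairs smoothly to nearby fibres. Then $u$ is a continuous solution of $\ell(\Omega(u_b)-\omega_b')=0$, and so is smooth near $b_0$ by the implicit function theorem.
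\end{proof}

Let $\xi=\nabla^{1,0}_{\scV}u$, and from now on let $g_t$ be the flow of $\Rea\xi$ on $X$. This is a diffeomorphism of $X$ which restricts to a biholomorphism of each fibre. It need not be holomorphic on $X$. Put
\begin{equation}\label{eq:path}
u_t=g_t^*u,\qquad \omega_t=\omega_X+\ddb\int_0^tu_\tau\,d\tau.
\end{equation}
By \eqref{eq:flow}, we have $\omega_t|_{X_b}=g_t^*\omega_b$. Thus $\omega_t$ is relatively cscK, and $g_t^*$ carries the spaces $E_b$, the fibre integral, $\nabla^{1,0}_{\scV}$ and $\Delta_{\scV}$ of $\omega_X$ to those of $\omega_t$. In particular, since $g_t$ preserves $\xi$, the function $u_t$ is a fibrewise holomorphy potential of integral zero for $\omega_t$, with fibrewise gradient $\xi$.

Finally, $\int_0^1u_t\,dt-\phi$ is constant on each fibre, so
\begin{equation}\label{eq:endpoint}
\omega_1=\omega_X'+\pi^*(\ddb\phi_B)
\end{equation}
for some $\phi_B\in C^\infty(B,\R)$.

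\section{Curvature along the path}\label{sec:local}

We use the following notation in this section:
\begin{enumerate}
\item $s^1,\dots,s^n$ are holomorphic coordinates on an open set $U\subset B$, and $s$ is any one of them;
\item $z^1,\dots,z^m$ complete these to local holomorphic coordinates on $X$;
\item subscripts denote partial derivatives, and the indices $k,l,q$ refer to the $z$-variables and are summed when repeated.
\end{enumerate}

\subsection{Commuting vector fields}

Let $\omega$ be relatively cscK, with real local potential $\Phi$, so that $\omega=\ddb\Phi$. Let $(\Phi^{k\bar l})$ be the inverse of the matrix $(\Phi_{k\bar l})$, and define
$$e^l=\Phi^{k\bar l}\partial_k,\qquad v=\partial_s+a^k\partial_k,\qquad a^k=-\Phi^{k\bar l}\Phi_{s\bar l}.$$
These vector fields satisfy
\begin{equation}\label{eq:dual}
e^l\Phi_{\bar q}=\delta^l_q,\qquad v\Phi_{\bar q}=0.
\end{equation}
The second equation says that $v$ is the horizontal lift of $\partial_s$, so $v$ is defined on all of $\pi^{-1}(U)$. In terms of the conjugates $\bar e^k=\Phi^{k\bar l}\partial_{\bar l}$, we have
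$$a^k=-\bar e^k\Phi_s,\qquad \nabla^{1,0}_{\scV}h=(\bar e^kh)\partial_k=h_{\bar l}\,e^l.$$
Hence $h$ is a holomorphy potential on each fibre if and only if $\bar e^k\bar e^lh=0$ for all $k,l$.

Because $(\Phi_{k\bar q})$ is invertible,
\begin{equation}\label{eq:principle}
\text{\emph{a vertical $(1,0)$-vector field which kills every $\Phi_{\bar q}$ is zero.}}
\end{equation}
By \eqref{eq:dual} this applies to $[v,e^l]$, giving
\begin{equation}\label{eq:commute}
[v,e^l]=0,\qquad[\bar v,\bar e^l]=0.
\end{equation}

\begin{lemma}\label{lem:parallel}
Let $h$ be a smooth complex-valued function on $\pi^{-1}(U)$.
\begin{enumerate}
\item We have $\partial_s\int_{X/B}h\,\omega^m=\int_{X/B}(vh)\,\omega^m$, and likewise for $\partial_{\bar s}$ and $\bar v$.
\item If $h$ is a holomorphy potential of integral zero on each fibre, then so are $vh$ and $\bar vh$.
\end{enumerate}
\end{lemma}

\begin{proof}
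The form $\iota_v\omega$ restricts to zero on each fibre, hence so does $\scL_v\omega=d\iota_v\omega$. The flows of $\Rea v$ and $\Ima v$ therefore map fibres to fibres preserving $\omega^m$, which gives (i).

For (ii), the integrals vanish by (i). By \eqref{eq:commute} we have $\bar e^k\bar e^l(\bar vh)=\bar v(\bar e^k\bar e^lh)=0$, so $\bar vh$ is a fibrewise holomorphy potential. So is $vh=\overline{\bar v\bar h}$, by two applications of Theorem \ref{thm:fibre} (i).
\end{proof}

Consider the real functions $c=-i\omega(v,\bar v)$ and $r=-i\rho(v,\bar v)$ on $\pi^{-1}(U)$. By \eqref{eq:dual},
\begin{equation}\label{eq:c}
c=v\Phi_{\bar s}+\bar a^l\,v\Phi_{\bar l}=v\Phi_{\bar s}.
\end{equation}

\begin{lemma}\label{lem:ricci}
We have $r=\Delta_{\scV}c-Q$, where
$$Q=(v\Phi_{\bar k\bar l})\,(e^ke^l\Phi_{\bar s}).$$
In particular, $Q$ is a well-defined real function on $\pi^{-1}(U)$.
\end{lemma}

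\begin{proof}
Let $W=\log\det(\Phi_{k\bar l})$, so that $\rho=-\ddb W$. Differentiating $v\Phi_{\bar q}=0$ in $z^l$ and in $\bar z^l$ gives
$$v\Phi_{l\bar q}=-(\partial_la^k)\Phi_{k\bar q},\qquad v\Phi_{\bar q\bar l}=-(\partial_{\bar l}a^k)\Phi_{k\bar q}.$$
The trace of the first equation is $vW=-\partial_ka^k$. Hence
\begin{align*}
r=-\bar v(vW)+(\bar va^k)W_k&=\bar v(\partial_ka^k)+(\bar va^k)W_k\\
&=(\partial_k+W_k)(\bar va^k)-(\partial_{\bar l}a^k)(\partial_k\bar a^l).
\end{align*}
By \eqref{eq:commute} and the conjugate of \eqref{eq:c}, we have $\bar va^k=-\bar e^k\bar v\Phi_s=-\bar e^kc$. So the first term is the fibrewise divergence of $-\nabla_{\scV}^{1,0}c$, which is $\Delta_{\scV}c$. The second equation above says that $(\partial_{\bar l}a^k)\partial_k=-(v\Phi_{\bar q\bar l})e^q$. Applying this vector field to $\bar a^l=-e^l\Phi_{\bar s}$ gives $(\partial_{\bar l}a^k)(\partial_k\bar a^l)=Q$.
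\end{proof}

\subsection{The variation of the curvature}

We now take $\omega=\omega_t$, the path \eqref{eq:path}, so that $e^l$, $v$, $c$ and $Q$ depend on $t$. Let $D$ be the vector field $\partial_t-\xi$ on $X\times\R$.

\begin{proposition}\label{prop:variation}
We have $Dc=v\bar vu_t$ and $DQ=0$.
\end{proposition}

\begin{proof}
Choose the local potentials so that $\partial_t\Phi=u_t$. Since $\xi=(u_t)_{\bar l}\,e^l$, we have
$$D\Phi_{\bar q}=(u_t)_{\bar q}-(u_t)_{\bar q}=0,\qquad D\Phi_{\bar s}=(u_t)_{\bar s}+\bar a^l(u_t)_{\bar l}=\bar vu_t.$$
The brackets $[D,v]$ and $[D,e^l]$ are vertical of type $(1,0)$, and they kill each $\Phi_{\bar q}$ by the first equation and \eqref{eq:dual}. So they vanish, by \eqref{eq:principle}. It follows from \eqref{eq:c} that
$$Dc=vD\Phi_{\bar s}=v\bar vu_t.$$
As $\xi$ is holomorphic on fibres, $D$ also commutes with $\partial_{\bar k}$. Therefore
$$D(v\Phi_{\bar k\bar l})=v\,\partial_{\bar k}(D\Phi_{\bar l})=0,\qquad D(e^ke^l\Phi_{\bar s})=e^ke^l(\bar vu_t)=\overline{\bar e^k\bar e^l(vu_t)}=0,$$
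where the last equality is Lemma \ref{lem:parallel} (ii). Thus $D$ kills both factors of $Q$.
\end{proof}

\section{Uniqueness of optimal symplectic connections}\label{sec:uniqueness}

Suppose that $\omega_X$ and $\omega_X'$ are optimal symplectic connections, and keep the notation of Section \ref{sec:path}. By \eqref{eq:endpoint}, both $\omega_0$ and $\omega_1$ are optimal symplectic connections.

\begin{proof}[Proof of Theorem \ref{thm:subharmonic}]
Fix $b\in B$, and choose coordinates with $\omega_B=i\sum_jds^j\wedge d\bar s^j$ at $b$. Write $v_j,c_j,Q_j$ for the objects of Section \ref{sec:local} associated with $\omega_t$ and $s=s^j$. By Lemma \ref{lem:ricci}, the function of Definition \ref{def:osc} for $\omega_t$ is
$$\theta_t=\sum_j(2\Delta_{\scV}c_j-Q_j)\qquad\text{on }X_b.$$
For any family of real functions $F_t$ we have $\frac{d}{dt}g_{-t}^*F_t=g_{-t}^*\Rea(DF_t)$. Moreover, $g_{-t}^*$ carries the Laplacian of $\omega_t|_{X_b}$ to that of $\omega_b$. So integrating Proposition \ref{prop:variation} gives, on $(X_b,\omega_b)$,
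\begin{equation}\label{eq:difference}
g_{-1}^*\theta_1-\theta_0=2\Delta_{\scV}f,\qquad\text{where}\quad f=\sum_j\int_0^1g_{-t}^*\Rea(v_j\bar v_ju_t)\,dt.
\end{equation}
By Lemma \ref{lem:parallel} (ii) and Theorem \ref{thm:fibre} (i), each integrand lies in $E_b$, so $f\in E_b$. Both $\theta_0$ and $g_{-1}^*\theta_1$ are orthogonal to $E_b$, so $\int_{X_b}f\Delta_{\scV}f\,\omega_b^m=0$. Thus $f$ is constant, and since it has integral zero, $f=0$.

For every $t$ we have $\sigma=\int_{X/B}u_t^2\,\omega_t^m$. Lemma \ref{lem:parallel} (i) therefore gives
$$\partial_{s^j}\partial_{\bar s^j}\sigma=2\int_{X/B}\left(u_t\,v_j\bar v_ju_t+|\bar v_ju_t|^2\right)\omega_t^m.$$
Take real parts, sum over $j$ and integrate over $t\in[0,1]$. After pulling back the first term by $g_{-t}$, we obtain
$$(\Lambda_{\omega_B}\ddb\sigma)(b)=2\int_{X_b}uf\,\omega_b^m+2\sum_j\int_0^1\int_{X_b}|\bar v_ju_t|^2\,\omega_t^m\,dt.$$
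As $f=0$, this is non-negative. If it is zero, then $\bar v_ju_t=0$ on $X_b$ for all $j$ and all $t\in[0,1]$. Since $u$ is real, the case $t=0$ says that $du$ vanishes on $\scH$ along $X_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $B$ is compact, Theorem \ref{thm:subharmonic} and the maximum principle show that $\sigma$ is constant. Equality then holds in Theorem \ref{thm:subharmonic} at every point, so $du$ vanishes on $\scH$.

Use the notation of Section \ref{sec:local} with $\omega=\omega_X$. The coefficients $\bar e^ku$ of $\xi$ are holomorphic along the fibres, and by \eqref{eq:commute} they satisfy
$$\bar v_j(\bar e^ku)=\bar e^k(\bar v_ju)=0.$$
So $\xi$ is a holomorphic vector field on $X$, and $g_t\in\Aut_0(\pi)$.

The $(0,1)$-forms $\iota_\xi\omega_X$ and $i\bar\partial u$ agree on vertical vectors, and both vanish on horizontal ones, so they are equal. Hence $\scL_{\Rea\xi}\,\omega_X=\ddb u$ on $X$. Integrating as in \eqref{eq:flow} gives $g_1^*\omega_X=\omega_1$. By \eqref{eq:endpoint}, we conclude that
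\[\omega_X=g_{-1}^*\omega_X'+\pi^*(\ddb\phi_B).\qedhere\]
\end{proof}

\begin{remark}
The proof never differentiates $\omega_B$ or integrates over $B$. Theorems \ref{thm:main} and \ref{thm:subharmonic} therefore hold when $\omega_B$ is an arbitrary hermitian metric.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB}
R. Berman and B. Berndtsson \emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics.} J. Amer. Math. Soc. 30 (2017), no. 4, 1165--1196.

\bibitem{DS1}
R. Dervan and L. M. Sektnan \emph{Optimal symplectic connections on holomorphic submersions.} Comm. Pure Appl. Math. 74 (2021), arXiv:1907.11014.

\bibitem{DS2}
R. Dervan and L. M. Sektnan \emph{Uniqueness of optimal symplectic connections.} Forum Math. Sigma 9 (2021), e18, arXiv:2003.13626.

\bibitem{Don85}
S. K. Donaldson \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles.} Proc. London Math. Soc. (3) 50 (1985), no. 1, 1--26.

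\bibitem{Don02}
S. K. Donaldson \emph{Holomorphic discs and the complex Monge--Amp\`ere equation.} J. Symplectic Geom. 1 (2002), no. 2, 171--196.

\bibitem{Gau}
P. Gauduchon \emph{Calabi's extremal K\"ahler metrics: An elementary introduction.} Book available online.

\bibitem{Hal}
M. Hallam \emph{Geodesics in the space of relatively K\"ahler metrics.} J. Lond. Math. Soc. (2) 108 (2023), arXiv:2012.04416.

\bibitem{Sch}
G. Schumacher \emph{Positivity of relative canonical bundles and applications.} Invent. Math. 190 (2012), no. 1, 1--56.

\bibitem{Sem}
S. Semmes \emph{Complex Monge--Amp\`ere and symplectic manifolds.} Amer. J. Math. 114 (1992), no. 3, 495--550.

\bibitem{WW}
X. Wan and X. Wang \emph{Curvature of the base manifold of a Monge--Amp\`ere fibration and its existence.} arXiv:1908.03955.

\end{thebibliography}

\end{document}
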